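\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1:}}

\begin{document}

\title{Intrinsic right-angled generators of Coxeter systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generator $s$ of a Coxeter system $(W,S)$ is right-angled if $st$ has order $1$, $2$ or $\infty$ for every $t\in S$. M\"uhlherr and Nuida determined, in arbitrary rank, when such a generator is a reflection for every Coxeter generating set of $W$. We give a short proof of their theorem. Its main step is a fixed point argument in a Bass--Serre tree attached to a second Coxeter generating set.
\end{abstract}

\section{Introduction}

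The reflections of a Coxeter system $(W,S)$ are the conjugates of the elements of $S$, and the set $S^W$ which they form is in general not determined by the group $W$. An element that lies in $R^W$ for every Coxeter generating set $R$ of $W$ is called an {\sl intrinsic reflection of $W$}. We are concerned with the following question.

\runin{Problem} Read off from the diagram of $(W,S)$ whether a given $s\in S$ is an intrinsic reflection of $W$.

\medskip
The question comes from the isomorphism problem for Coxeter groups. It complements the twist conjecture, recently proved by Fioravanti \cite{Fi}, which deals with generating sets having the same reflections. Franzsen, Howlett and M\"uhlherr gave a sufficient condition in \cite{FHM}. M\"uhlherr and Nuida solved the problem for right-angled generators in \cite{MN}, and general generators were subsequently treated in \cite{HMN}. The purpose of this paper is to give a short proof of the full main result of \cite{MN}.

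\subsection*{The main result}

Write $m_{st}$ for the order of $st$. For $s\in S$ put
\[
s^\perp:=\{t\in S\mid m_{st}=2\},\qquad s^\infty:=\{t\in S\mid m_{st}=\infty\}.
\]
The generator $s$ is {\sl right-angled} if $S=\{s\}\cup s^\perp\cup s^\infty$. By a {\sl component} of a subset of $S$ we mean an irreducible component, and an {\sl $s$-component} is a component of $s^\perp$ that generates a finite group. Types are named as in \cite{Hu}, with $D_3=A_3$ and $I_2(3)=A_2$. Following \cite{MN}, an element $a\in s^\perp$ is a {\sl blowing down generator} for the right-angled generator $s$ if it has the two properties below.

\begin{itemize}
\item[(BDG1)] The component $C$ of $s^\perp$ containing $a$ has type $I_2(2k+1)$ or $D_{2k+1}$ with $k\geq1$, and $b:=\rho a\rho$ differs from $a$, where $\rho$ is the longest element of $\gen C$.
\item[(BDG2)] Every sequence $u_0,\ldots,u_n$ in $s^\infty$ with $m_{u_{i-1}u_i}<\infty$ for $1\leq i\leq n$ lies entirely in $a^\infty$ or entirely in $b^\infty$.
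\end{itemize}

\runin{Main result (M\"uhlherr--Nuida)} {\it A right-angled generator $s$ of a Coxeter system $(W,S)$ of arbitrary rank is an intrinsic reflection of $W$ if and only if $\gen C$ has trivial center for every $s$-component $C$ and $s$ has no blowing down generator. In that case $s$ is also right-angled in every Coxeter generating set of $W$ that contains it.}

\subsection*{Remarks on earlier work}

\noindent{\bf The original proof:} The overall plan is taken from \cite{MN}. One writes $s$ as the longest element of a subset $J$ of a second generating set, and shows that $\gen J=\gen s\times\gen C$ for an $s$-component $C$. In particular, the statements of Lemmas \ref{blowdown}, \ref{centralizer}, \ref{second} and \ref{JC} below are essentially contained in that paper.

The main difference lies in the verification of (BDG2). In \cite{MN} it occupies Sections 6--9 and splits into three cases. It uses roots and projections in the Coxeter complex, parabolic closures, and a description of the subgroups with Property FA. Here it is a single application of Lemma \ref{tree}(ii). The other steps become shorter as well. We do without the Krull--Remak--Schmidt theorem, the automorphism groups and direct decompositions of the finite Coxeter groups, the Brink--Howlett theorem on normalizers, and the Deodhar--Dyer theorem on reflection subgroups.

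\runin{Blowing down} This operation is due to Mihalik \cite{Mi} and Mihalik--Ratcliffe \cite{MR}. The generating sets in Proposition \ref{easy} are those of \cite{MN}; the second of them combines a blowing down with a diagram twist \cite{BMMN}, as in \cite{MR}. In finite rank, conditions closely related to (BDG2) are obtained in Section 3 of \cite{MR} by means of matching theorems for bases and for graph of groups decompositions.

\runin{Decompositions} The amalgams that we use are visual decompositions in the sense of Mihalik and Tschantz \cite{MT}. Direct decompositions of Coxeter groups were determined by Paris \cite{Pa} and Nuida \cite{Nu}. Lemma \ref{direct} can be deduced from their work, but it has a short direct proof, which we give.

\subsection*{Organisation of the paper}

Section \ref{basics} lists everything that is used without proof: the geometric representation, Richardson's theorem on involutions, standard data on finite Coxeter systems, and the tree of an amalgam. Section \ref{decomp} contains four general lemmas. The conditions of the main result are shown to be necessary in Section \ref{rightangled} and sufficient in Section \ref{finding}. Section \ref{final} concludes the proof.

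\section{Coxeter systems}\label{basics}

No restriction is placed on the rank of $(W,S)$. The general facts below can be found in \cite[5.3--5.6]{Hu}. They carry over to infinite rank because each group element and each vector involves only finitely many generators.

For $J,K\subseteq S$ the pair $(\gen J,J)$ is a Coxeter system and $\gen J\cap\gen K=\gen{J\cap K}$. If $\gen J$ is finite, then $J$ is called {\sl spherical} and $\rho_J$ denotes the longest element of $\gen J$.

\subsection*{The geometric representation and involutions}

Let $V$ be the real vector space with basis $(\alpha_t)_{t\in S}$ and bilinear form $(\alpha_t,\alpha_u)=-\cos(\pi/m_{tu})$. The rule $tv=v-2(v,\alpha_t)\alpha_t$ defines a faithful action of $W$ which preserves the form. For $J\subseteq S$ let $V_J$ be the span of the $\alpha_t$ with $t\in J$; this is the geometric representation of $(\gen J,J)$.

A non-empty set $J\subseteq S$ is of {\sl $(-1)$-type} if some element of $\gen J$ acts as $-1$ on $V_J$. The length of an element is the number of positive roots that it makes negative. Hence such a set $J$ is spherical and the element is $\rho_J$. By faithfulness it is central in $\gen J$.

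\begin{lemma}\label{geom}
Let $J\subseteq S$, $t\in S$ and $w\in W$.
\begin{itemize}
\item[(i)] If $w\in\gen J$ and $w\alpha_t=-\alpha_t$, then $t\in J$.
\item[(ii)] If $wt=tw$, then $w\alpha_t=\pm\alpha_t$. If $w\alpha_t=\alpha_t$, then each $v\in V$ with $wv=-v$ is orthogonal to $\alpha_t$.
\item[(iii)] If $w\in\gen J$ acts as $-1$ on $V_D$ for a component $D$ of $J$, then $D$ is of $(-1)$-type.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\in\gen J$ we have $w\alpha_t-\alpha_t\in V_J$, which gives (i). Assertion (ii) holds because ${\bf R}\alpha_t$ is the $(-1)$-eigenspace of $t$ and $w$ preserves the form. For (iii), note that the second factor of $\gen J=\gen D\times\gen{J\setminus D}$ acts trivially on $V_D$.
\end{proof}

\runin{Fact 1} (Richardson \cite{Ri}) Every involution of $W$ is conjugate to $\rho_J$ for some $J\subseteq S$ of $(-1)$-type. (In infinite rank, apply this to a finite subset of $S$ that generates a subgroup containing the involution.)

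\subsection*{Spherical Coxeter systems}

Let $J$ be irreducible and spherical. The following data come from the classification; see \cite[Chapter 2, 3.19 and 6.3]{Hu}.

\runin{Fact 2} The center of $\gen J$ is trivial or equal to $\gen{\rho_J}$. It is trivial precisely for the following types.
\[
\begin{array}{c|cccc}
\text{type}& I_2(l),\ l\geq3\text{ odd}& D_l,\ l\geq3\text{ odd}& A_l,\ l\geq4& E_6\\ \hline
\text{order}& 2l& 2^{l-1}\,l!& (l+1)!& 51840
\end{array}
\]
In the first two types, conjugation by $\rho_J$ interchanges two generators $a,b$ and fixes the others. In type $D_l$ these are the two ends of the fork, and $ab$ belongs to the normal $2$-subgroup of even sign changes.

\runin{Fact 3} The abelianization of $\gen J$ has order $4$ for the types $B_n$ ($n\geq3$), $F_4$ and $I_2(2n)$ ($n\geq2$), and order $2$ for all other types. If $c$ is the product of the elements of $J$ in some order, then in these three types $\rho_J$ equals $c^n$, $c^6$ and $c^n$ respectively. The group of type $B_n$ has order $2^n\,n!$.

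\subsection*{Trees}

\noindent{\bf Fact 4:} (\cite[I.4.1 and I.6.3.1]{Se}) An amalgam $G_1*_QG_2$ acts without inversion on a tree which has a vertex $v$ with stabilizer $G_1$. The stabilizers of the edges at $v$ are the conjugates of $Q$ under $G_1$, and every finite subgroup fixes a vertex. The case $Q=G_2$ is allowed.

\section{Decompositions and Coxeter generating sets}\label{decomp}

\subsection*{Free products with amalgamation and direct products}

\begin{lemma}\label{tree}
Let $(W,S)$ be a Coxeter system and let $t\in Y\subseteq S$ be such that $m_{tx}=\infty$ for all $x\in S\setminus Y$. Let $\mathcal Q$ be the set of conjugates of $\gen{Y\setminus\{t\}}$ under $\gen Y$.
\begin{itemize}
\item[(i)] If $g\in\gen Y$ lies in no member of $\mathcal Q$, then $\gen Y$ contains $C_W(g)$ and every finite subgroup of $W$ that contains $g$.
\item[(ii)] Let $a,b\in\gen Y$ and $u_0,\ldots,u_n\in W\setminus\gen Y$ be such that the groups
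\[
\gen{a,u_0},\ \gen{u_0,u_1},\ \ldots,\ \gen{u_{n-1},u_n},\ \gen{u_n,b}
\]
are finite. Then some member of $\mathcal Q$ contains both $a$ and $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Each Coxeter relator is a word in $Y$ or a word in $S\setminus\{t\}$, so
\[
W=\gen Y*_{\gen{Y\setminus\{t\}}}\gen{S\setminus\{t\}}.
\]
By Fact 4, $W$ acts on a tree having a vertex $v$ with stabilizer $\gen Y$, and $\mathcal Q$ is the set of stabilizers of the edges at $v$. Recall that an element fixing two vertices fixes the segment between them.

In (i), $g$ fixes $v$ but no edge at $v$, so $v$ is its only fixed vertex. Hence $C_W(g)$ fixes $v$. A finite subgroup containing $g$ fixes some vertex, and this can only be $v$.

In (ii), choose vertices $v_0,\ldots,v_{n+1}$ fixed by the respective finite groups. For $0\leq i\leq n$ the segment $[v_i,v_{i+1}]$ is fixed by $u_i$ and therefore avoids $v$. Thus $v_0$ and $v_{n+1}$ are joined by a path avoiding $v$, so the segments $[v,v_0]$ and $[v,v_{n+1}]$ begin with the same edge. This edge is fixed by $a$, which fixes the first segment, and by $b$, which fixes the second.
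\end{proof}

\begin{lemma}\label{direct}
Let $(W,S)$ be a Coxeter system such that no component of $S$ is of $(-1)$-type. If $W=F_1\times F_2$, then $F_1$ is generated by a union of components of $S$.
\end{lemma}

\begin{proof}
It suffices to show that $S\subseteq F_1\cup F_2$, for then $S\cap F_1$ generates $F_1$ and commutes with the rest of $S$. Let $t\in S$ and write $t=t_1t_2$ with $t_i\in F_i$. Both factors commute with $t$, so by Lemma \ref{geom}(ii) one of them fixes $\alpha_t$ and the other negates it. By symmetry assume $t_1\alpha_t=\alpha_t$. Then each vector negated by $t_1$ is orthogonal to $\alpha_t$ and hence fixed by $t$. Consequently,
\begin{equation}\label{negated}
\text{each vector negated by $t_1$ is negated by $t_2$.}
\end{equation}

Suppose that $t_1\neq1$. Then $t_1$ is an involution, so by Fact 1 it negates a vector $\beta\in W\alpha_d$ for some $d\in S$. Let $f_i\in F_i$. As $f_2$ commutes with $t_1$, the vector $f_2\beta$ is negated by $t_1$, and hence by $t_2$ in view of (\ref{negated}). As $f_1$ commutes with $t_2$, the vector $f_1f_2\beta$ is negated by $t_2$ too. Thus $t_2$ acts as $-1$ on the span $M$ of $W\beta=W\alpha_d$.

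If $x,y\in S$ satisfy $\alpha_x\in M$ and $m_{xy}\geq3$, then $\alpha_y\in M$, since $y\alpha_x-\alpha_x$ is a non-zero multiple of $\alpha_y$. So $M$ contains $V_D$, where $D$ is the component of $S$ containing $d$. By Lemma \ref{geom}(iii), $D$ is of $(-1)$-type, contrary to the hypothesis. Hence $t_1=1$ and $t\in F_2$.
\end{proof}

\subsection*{Spherical Coxeter systems}

\begin{lemma}\label{blowdown}
Let $G=\gen s\times H$, where $s$ is an involution and $(H,C)$ is a Coxeter system of type $I_2(n)$ or $D_n$ with $n\geq3$ odd. Let $a,b\in C$ be the two generators interchanged by $\rho_C$. Then $(C\setminus\{b\})\cup\{s\rho_C\}$ is a Coxeter generating set of $G$.
\end{lemma}

\begin{proof}
The involution $\tau:=s\rho_C$ commutes with $C\setminus\{a,b\}$, and $\tau a\tau=b$. So the subgroup generated by the given set contains $b$, then $\rho_C$, and then $s$; it is therefore $G$. The element $(a\tau)^2=ab$ has order $n$ in type $I_2(n)$ and order $2$ in type $D_n$. Hence the set satisfies the Coxeter relations of type $I_2(2n)$ or $B_n$ respectively. The Coxeter group of that type has order $|G|$, so these relations define $G$.
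\end{proof}

\begin{lemma}\label{finite}
Let $(G,J)$ be a Coxeter system with $J$ of $(-1)$-type. Suppose that $G=\gen{\rho_J}\times H$, where $(H,C)$ is a Coxeter system and $H\neq1$ has trivial center. Then the following hold.
\begin{itemize}
\item[(i)] $C$ is of type $I_2(n)$ or $D_n$ with $n\geq3$ odd.
\item[(ii)] Let $a,b\in C$ be the two generators interchanged by $\rho_C$. There is $\tau\in J\setminus H$ such that no conjugate of $\gen{J\setminus\{\tau\}}$ in $G$ contains both $a$ and $b$.
\end{itemize}
\end{lemma}

\begin{proof}
The center of $G$ has order $2$, and by Lemma \ref{geom}(iii) each component of $J$ contributes a central involution. So $J$ is irreducible. The abelianization of $G$ is twice as large as that of $H$. By Fact 3 this forces $C$ to be irreducible and $J$ to be of type $B_n$, $F_4$ or $I_2(2n)$. In particular, $C$ occurs in the table of Fact 2.

Let $c$ be as in Fact 3. Since $H$ has index $2$ and $\rho_J\notin H$, the element $\rho_J$ is not a square, and $c\notin H$. Hence type $F_4$ is excluded and $n$ is odd.

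Suppose that $J$ is of type $I_2(2n)$. Then $|H|=2n$ is not divisible by $4$, so the table shows that $C$ is of type $I_2(n)$. Any $\tau\in J\setminus H$ satisfies (ii), because $\gen{J\setminus\{\tau\}}$ has order $2$.

Suppose that $J$ is of type $B_n$. Then $|H|=2^{n-1}n!$ is one of $24$, $1920$, $322560,\ldots$, which excludes the types $I_2(l)$ and $E_6$ of the table. Type $A_l$ would give $2^{n-1}=(n+1)\cdots(l+1)$. As $n+2$ is odd, this means $l=n$ and $2^{n-1}=n+1$, so $l=3$, whereas $l\geq4$. Thus $C$ is of type $D_n$.

Choose $\tau\in J$ so that $J\setminus\{\tau\}$ is of type $A_{n-1}$. The elements of $J\setminus\{\tau\}$ are mutually conjugate and their number is even. Therefore $\tau H=cH\neq H$. By Fact 2, $ab$ lies in a $2$-subgroup $E$ which is normal in $H$, and hence in $G$. If a conjugate $M$ of $\gen{J\setminus\{\tau\}}$ contained $a$ and $b$, then $M\cap E$ would be a non-trivial normal $2$-subgroup of $M\cong{\rm Sym}(n)$. There is no such subgroup: its orbits on $\{1,\ldots,n\}$ would have a common even size, while $n$ is odd.
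\end{proof}

\section{Right-angled generators}\label{rightangled}

\noindent{\bf Convention:} From now on $s$ is a right-angled generator of a Coxeter system $(W,S)$. We put
\[
A:=\gen{s^\perp},\qquad P:=\gen{\{s\}\cup s^\perp}=\gen s\times A.
\]
Since $s$ is right-angled, there is an endomorphism $\mu$ of $W$ which sends $s$ to $1$ and fixes the other elements of $S$. It maps $P$ onto $A$ with kernel $\gen s$.

\begin{lemma}\label{centralizer}
We have $C_W(s)=P$, and every finite subgroup of $W$ that meets $P\setminus A$ is contained in $P$.
\end{lemma}

\begin{proof}
Clearly $P\leq C_W(s)$. The rest is Lemma \ref{tree}(i) with $t=s$ and $Y=\{s\}\cup s^\perp$, for which $\mathcal Q=\{A\}$.
\end{proof}

\runin{Definition} Join $u,v\in s^\infty$ by an edge when $m_{uv}<\infty$. A {\sl block} is a connected component of this graph. The {\sl boundary} of a block $U$ is
\[
\partial U:=\{t\in s^\perp\mid m_{tu}<\infty\text{ for some }u\in U\}.
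\]

Let $a,b$ be as in (BDG1). Then (BDG2) is equivalent to the following condition.
\begin{itemize}
\item[(BDG2$'$)] No block $U$ satisfies $\{a,b\}\subseteq\partial U$.
\end{itemize}
Indeed, a sequence as in (BDG2) lies in one block $U$, and hence in $x^\infty$ for each $x\in\{a,b\}\setminus\partial U$. Conversely, if $\{a,b\}\subseteq\partial U$, then $U$ contains a path from an element outside $a^\infty$ to an element outside $b^\infty$, and this path violates (BDG2).

\subsection*{Changing the generating set}

\begin{lemma}\label{extend}
Let $X$ be a Coxeter generating set of $P$ with $s\notin X$. Suppose that for each block $U$ there is $z_U\in P$ with $z_U(\partial U)z_U^{-1}\subseteq X$. Then
\[
R:=X\cup\bigcup_U z_UUz_U^{-1}
\]
is a Coxeter generating set of $W$, and $s\notin R^W$.
\end{lemma}

\begin{proof}
Let $F$ be the free group on $s^\infty$. By the presentation of $(W,S)$, the group $W$ is the quotient of $P*F$ by the relators $(uv)^{m_{uv}}$, where $U$ is a block, $u\in U$, $v\in U\cup\partial U$ and $m_{uv}<\infty$. The case $v=u$ is included.

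We may take the elements $u':=z_Uuz_U^{-1}$ ($u\in U$) as new free generators, since fixing $P$ and sending each $u$ to $u'$ defines an automorphism of $P*F$. Conjugating the relators of each block $U$ by $z_U$ does not change the quotient. It turns them into $(u'v')^{m_{uv}}$, where $v':=z_Uvz_U^{-1}$ is either a new generator or an element of $X$. Together with the Coxeter relators of $(P,X)$, these form a Coxeter presentation of $W$ on $R$.

Finally, $\mu(x)\neq1$ for $x\in X$ because $x\in P\setminus\gen s$, and $\mu(u')\neq1$ because it is conjugate to $u$. As $\mu(s)=1$, no element of $R$ is conjugate to $s$.
\end{proof}

\begin{prop}\label{easy}
If $\gen C$ has non-trivial center for some $s$-component $C$, or if $s$ has a blowing down generator, then $s$ is not an intrinsic reflection of $W$.
\end{prop}

\begin{proof}
In the first case $\rho_C$ is central in $A$ by Fact 2, so $P=\gen{s\rho_C}\times A$. Apply Lemma \ref{extend} with $X=s^\perp\cup\{s\rho_C\}$ and all $z_U=1$.

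In the second case let $a,b,C,\rho$ be as in (BDG1). We have $P=(\gen s\times\gen C)\times\gen{s^\perp\setminus C}$, so by Lemma \ref{blowdown} the set $X=(s^\perp\setminus\{b\})\cup\{s\rho\}$ is a Coxeter generating set of $P$. Let $U$ be a block. If $b\notin\partial U$, put $z_U=1$. Otherwise $a\notin\partial U$ by (BDG2$'$), and we put $z_U=\rho$, which conjugates $s^\perp\setminus\{a\}$ onto $s^\perp\setminus\{b\}$. Again Lemma \ref{extend} applies.
\end{proof}

\section{Finding a blowing down generator}\label{finding}

\noindent{\bf Convention:} In this section we assume in addition that every $s$-component generates a group with trivial center, and that $R$ is a Coxeter generating set of $W$ with $s\notin R^W$. By Fact 1 we may replace $R$ by a conjugate so that $s=\rho_J$ for some $J\subseteq R$ of $(-1)$-type. Then $|J|\geq2$. We let $K$ be the set of all $r\in R\setminus J$ that commute with every element of $J$.

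\medskip
Under these assumptions we establish the converse of Proposition \ref{easy}.

\begin{prop}\label{hard}
There is a blowing down generator for $s$.
\end{prop}

The first lemma shows that $P$ is also a factor of an amalgam which is visible in the diagram of $(W,R)$.

\begin{lemma}\label{second}
We have $P=\gen{J\cup K}=\gen J\times\gen K$. Moreover, for each $\tau\in J\setminus A$ the hypothesis of Lemma \ref{tree} holds in $(W,R)$ with $t=\tau$ and $Y=J\cup K$.
\end{lemma}

\begin{proof}
We work in the geometric representation of $(W,R)$, where $s$ acts as $-1$ on $V_J$. Put $Y=J\cup K$. The element $s$ is central in $\gen Y=\gen J\times\gen K$, so $\gen Y\leq P$ by Lemma \ref{centralizer}.

Let $\tau\in J\setminus A$, and let $r\in R\setminus J$ satisfy $m_{\tau r}<\infty$. The finite group $\gen{\tau,r}$ meets $P\setminus A$, so $r$ commutes with $s$ by Lemma \ref{centralizer}. By Lemma \ref{geom}(i) and (ii) we get $s\alpha_r=\alpha_r$, and $\alpha_r$ is orthogonal to $V_J$. Thus $r\in K$, which proves the second assertion.

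Since $s\in\gen J\setminus A$, there does exist an element $\tau\in J\setminus A$. By Lemma \ref{geom}(i) we have $s\notin\gen{Y\setminus\{\tau\}}$. Being central in $\gen Y$, the element $s$ lies in no conjugate of this subgroup under $\gen Y$. Now Lemma \ref{tree}(i) gives $P=C_W(s)\leq\gen Y$.
\end{proof}

\begin{lemma}\label{JC}
We have $\gen J=\gen s\times\gen C$ for a non-empty union $C$ of $s$-components.
\end{lemma}

\begin{proof}
The kernel $\gen s$ of $\mu:P\to A$ lies in the first factor of $P=\gen J\times\gen K$. Therefore
\[
A=\mu(\gen J)\times\mu(\gen K)\qquad\text{and}\qquad\gen J=\gen s\times\mu(\gen J).
\]
By our convention no component of $s^\perp$ is of $(-1)$-type. Lemma \ref{direct}, applied to $(A,s^\perp)$, yields $\mu(\gen J)=\gen C$ for a union $C$ of components of $s^\perp$. These are spherical because $\gen J$ is finite, and $C\neq\emptyset$ because $|J|\geq2$.
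\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{hard}]
Let $C$ be as in Lemma \ref{JC}. The group $H:=\gen C=\gen J\cap A$ is non-trivial and has trivial center, so Lemma \ref{finite} applies to $G=\gen J$. By its first assertion $C$ is a single $s$-component, of type $I_2(n)$ or $D_n$ with $n\geq3$ odd. Let $a,b$ be the two generators interchanged by $\rho_C$. Then (BDG1) holds. Let $\tau\in J\setminus H=J\setminus A$ be as in the second assertion.

Suppose that $\{a,b\}\subseteq\partial U$ for some block $U$. Choose a path $u_0,\ldots,u_k$ in $U$ such that $au_0$ and $u_kb$ have finite order. Any two consecutive terms of $a,u_0,\ldots,u_k,b$ generate a finite group. Moreover $a,b\in P$, whereas $u_i\notin P$ because $u_i\in s^\infty$. By Lemma \ref{second} we may apply Lemma \ref{tree}(ii) to $(W,R)$ with $t=\tau$ and $Y=J\cup K$. It shows that
\[
a,b\in p\,\bigl(\gen{J\setminus\{\tau\}}\times\gen K\bigr)\,p^{-1}
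\]
for some $p\in P=\gen J\times\gen K$. The projection onto $\gen J$ fixes $a$ and $b$, so both lie in one conjugate of $\gen{J\setminus\{\tau\}}$ in $\gen J$. This contradicts the choice of $\tau$. Hence (BDG2$'$) holds, and $a$ is a blowing down generator for $s$.
\end{proof}

\section{Proof of the main result}\label{final}

If $s$ is an intrinsic reflection, then both conditions of the main result hold by Proposition \ref{easy}. If $s$ is not an intrinsic reflection and the condition on the centers holds, then $s$ has a blowing down generator by Proposition \ref{hard}. This proves the equivalence.

Finally, let $R$ be any Coxeter generating set of $W$ containing $s$, and let $r\in R$ be such that $sr$ has finite order. Then $\gen{s,r}$ is finite, so $r$ commutes with $s$ by Lemma \ref{centralizer}. Hence $s$ is a right-angled generator of $(W,R)$. \hfill$\square$

\begin{thebibliography}{99}

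\bibitem{BMMN} N. Brady, J. P. McCammond, B. M\"uhlherr and W. D. Neumann, Rigidity of Coxeter groups and Artin groups, {\sl Geom. Dedicata} 94 (2002), 91--109.

\bibitem{Fi} E. Fioravanti, The Twist Conjecture and the Isomorphism Problem for Coxeter groups, preprint (2026), arXiv:2608.28348.

\bibitem{FHM} W. N. Franzsen, R. B. Howlett and B. M\"uhlherr, Reflections in abstract Coxeter groups, {\sl Comment. Math. Helv.} 81 (2006), 665--697.

\bibitem{HMN} R. B. Howlett, B. M\"uhlherr and K. Nuida, Intrinsic reflections and strongly rigid Coxeter groups, {\sl Proc. London Math. Soc.} 116 (2018), 534--574.

\bibitem{Hu} J. E. Humphreys, {\sl Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Mi} M. Mihalik, The even isomorphism theorem for Coxeter groups, {\sl Trans. Amer. Math. Soc.} 359 (2007), 4297--4324.

\bibitem{MR} M. L. Mihalik and J. G. Ratcliffe, On the rank of a Coxeter group, arXiv:0706.3911.

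\bibitem{MT} M. Mihalik and S. Tschantz, Visual decompositions of Coxeter groups, {\sl Groups Geom. Dyn.} 3 (2009), 173--198.

\bibitem{MN} B. M\"uhlherr and K. Nuida, Intrinsic reflections in Coxeter systems, {\sl J. Combin. Theory Ser. A} 144 (2016), 326--360; arXiv:1607.00757.

\bibitem{Nu} K. Nuida, On the direct indecomposability of infinite irreducible Coxeter groups and the isomorphism problem of Coxeter groups, {\sl Comm. Algebra} 34 (2006), 2559--2595.

\bibitem{Pa} L. Paris, Irreducible Coxeter groups, {\sl Internat. J. Algebra Comput.} 17 (2007), 427--447.

\bibitem{Ri} R. W. Richardson, Conjugacy classes of involutions in Coxeter groups, {\sl Bull. Austral. Math. Soc.} 26 (1982), 1--15.

\bibitem{Se} J.-P. Serre, {\sl Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
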